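\documentclass[letterpaper,journal,twocolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\newcommand{\Rcs}{R_\mathrm{CS}}
\newcommand{\Rpdf}{R'_\mathrm{PDF}}
\newcommand{\Jc}{\mathcal{J}}
\newcommand{\Xt}{\tilde{X}}
\newcommand{\Yt}{\tilde{Y}}
\newcommand{\Zt}{\tilde{Z}}
\newcommand{\St}{\tilde{S}}
\newcommand{\gt}{\tilde{g}}
\newcommand{\half}{\frac{1}{2}}
\newcommand{\Cg}{\mathsf{C}}
\newcommand{\Ex}{\mathsf{E}}

\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem{example}{Example}

\title{An Elementary Proof of the $(1/2)\log N$ Gap\\
for the Gaussian Two-Hop Relay Network}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Li and Kim showed that partial decode--forward with degraded message sets
comes within $(1/2)\log N$ bits of the cutset bound in every Gaussian
two-hop network with $N$ relays and any number of destinations. Their proof
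rests on broadcast--multiple access duality and on Edmonds's polymatroid
intersection theorem. A short proof that uses neither is presented. The
source gives its first $k$ layers the fraction
$k/(N+S_{k+1}+\cdots+S_N)$ of its power, where $S_1\ge\cdots\ge S_N$ are the
signal-to-noise ratios at the relays. A one-line identity shows that the
resulting layer rates telescope, and the message is then split by cutting an
interval into $N$ pieces. All powers and rates are explicit, and the
constant is the best possible for this scheme.
\end{abstract}

\section{Introduction}

Suppose that a source is to deliver one message to $L$ destinations through
a layer of $N$ relays. It reaches the relays over a Gaussian broadcast
channel (BC), and the relays reach each destination over a Gaussian multiple
access channel (MAC). For $L=1$ this is the diamond network of Schein and
Gallager~\cite{SG}. In the absence of a capacity formula, a coding scheme is
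commonly judged by its worst-case gap from the cutset bound~\cite{EG}.

Quantize--map--forward~\cite{ADT} and noisy network coding~\cite{NNC}, which
apply to any topology, have a gap of $O(N)$ bits. Chern and
\"Ozg\"ur~\cite{CO} and, independently, Sengupta, Wang, and
Fragouli~\cite{SWF} lowered this to $O(\log N)$ for the diamond network by
quantizing more coarsely. Chern and \"Ozg\"ur also obtained the gap $\log N$
for $L=1$ from a form of partial decode--forward~\cite{CE} in which each
relay decodes its own part of the message. Li and Kim~\cite{LK} let the
relays decode nested sets of parts instead, and proved the gap $(1/2)\log N$
for every $L$.

The proof in~\cite{LK}, which is the only one we know of, adapts that
of~\cite{CO} and finds good rates in four steps. First, BC--MAC duality
places a polymatroid inside the capacity region of the first hop. Second,
the constraints of the second hop are recognized as another polymatroid.
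Third, Edmonds's intersection theorem~\cite{Ed} expresses the largest common
sum rate as a minimum over $2^N$ sets of relays. Fourth, this minimum is
reduced to $N+1$ nested sets.

In this paper, we replace all four steps by writing down the powers and the
rates. The powers are checked by the identity~\eqref{eq:identity}, and the
rates by comparing lengths of intervals. No duality theorem, submodularity,
or min--max theorem is needed, and all $L$ are treated at once. The coding
scheme and the comparison with nested cuts are those of Li and Kim. Our
powers are a closed-form solution, in the equal-power case singled out
in~\cite{CO}, of the recursive MAC-to-BC transformation of Jindal,
Vishwanath, and Goldsmith~\cite{JVG}, although no result of~\cite{JVG} is
used. The picture of stronger relays receiving longer prefixes of one bit
string is familiar from the deterministic model of Avestimehr, Diggavi, and
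Tse~\cite{ADT}.

Sections~\ref{sec:model}--\ref{sec:scheme} set up the network, the cutset
bound, and the scheme. Section~\ref{sec:proof} contains the new argument.
For completeness, the Appendix supplies the standard random coding proof,
quoted from the literature in~\cite{LK}, that the rate of the scheme is
achievable.

Our notation is that of~\cite{EK}. Logarithms are to base~$2$,
$[i:k]=\{i,\ldots,k\}$, and $\Cg(x)=(1/2)\log(1+x)$. We write
$X(\Jc)=(X_j: j\in\Jc)$, $X_i^k=X([i:k])$, and $X^k=X_1^k$.

\section{The Network and Its Capacity}
\label{sec:model}

When the source sends $X$ and the relays send $\Xt_1,\ldots,\Xt_N$, relay
$j\in[1:N]$ and destination $d\in[1:L]$ observe
\[
Y_j=g_jX+Z_j,\qquad \Yt_d=\sum_{j=1}^N\gt_{dj}\Xt_j+\Zt_d,
\]
respectively. The gains are real, the noises are independent standard
Gaussians, and each transmitter has average power at most $P$. The
signal-to-noise ratios (SNRs) are $S_j=g_j^2P$ and $\St_{dj}=\gt_{dj}^2P$,
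and the relays are numbered so that $S_1\ge\cdots\ge S_N$.

In a code of length $n$ and rate $R$, the source encodes a uniform message
from $[1:2^{nR}]$, each relay transmits a function of its past observations,
and each destination estimates the message from its $n$ observations. The
capacity $C$ is the supremum of the rates at which all destinations can be
correct with probability tending to one as $n\to\infty$.

\section{The Cutset Bound}
\label{sec:cutset}

For this network, the cutset bound~\cite{EG} says that $C\le\Rcs$, where
\begin{equation}
\label{eq:cutset}
\Rcs=\sup\min_{d,\Jc}
\bigl[I(X;Y(\Jc^c))+I(\Xt(\Jc);\Yt_d|\Xt(\Jc^c))\bigr].
\end{equation}
Here $d\in[1:L]$ and $\Jc\subseteq[1:N]$, and the supremum is over
independent $X$ and $\Xt^N$ that meet the power constraints.

As usual, zero-mean Gaussian inputs suffice. Indeed, each mutual information
in~\eqref{eq:cutset} equals $h(U|W)$ minus a fixed noise entropy, for some
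outputs $U$ and some (possibly no) inputs $W$. If $\hat U$ is the affine
least-squares estimate of $U$ from $W$ and $K$ is its error covariance, then
\[
h(U|W)\le h(U-\hat U)\le\half\log\det(2\pi eK),
\]
with equality throughout for Gaussian inputs \cite[Sec.~2.2]{EK}. Since $K$
depends only on the input covariances, passing to zero-mean Gaussian inputs
with the same covariances decreases no term and increases no power.

Let $G$ range over the zero-mean Gaussian laws of $\Xt^N$ that meet the
power constraints. For $k\in[0:N]$, put
\begin{align*}
A_k&=N+S_{k+1}+\cdots+S_N,\\
r_k&=\half\log(A_k/N),\\
b_k&=\min_d I(\Xt^k;\Yt_d|\Xt_{k+1}^N),
\end{align*}
where $b_k$ is evaluated under $G$. Thus $r_0\ge\cdots\ge r_N=0$, $b_k\ge0$,
and $b_0=0$. We have
\begin{equation}
\label{eq:simo}
I(X;Y_{k+1}^N)\le\Cg(S_{k+1}+\cdots+S_N)\le r_k+\half\log N.
\end{equation}
Keeping only the cuts $\Jc=[1:k]$ in~\eqref{eq:cutset} therefore gives
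\begin{equation}
\label{eq:nested}
\Rcs\le\sup_G R_G+\half\log N,\quad
R_G:=\min_{k\in[0:N]}(r_k+b_k).
\end{equation}

\section{The Li--Kim Partial Decode--Forward Scheme}
\label{sec:scheme}

The message is split into parts $M_1,\ldots,M_N$ of rates
$R_1,\ldots,R_N\ge0$. The source superposes one Gaussian layer for each part
and spends a fraction $p_k$ of its power on layers $1,\ldots,k$, where
\begin{equation}
\label{eq:power}
0=p_0\le p_1\le\cdots\le p_N=1.
\end{equation}
Relay $k$ decodes $M_k,\ldots,M_N$. The first hop then imposes the
constraints of the Gaussian BC~\cite{Be},\footnote{The power fraction of
layer $k$ is denoted by $\alpha_k=p_k-p_{k-1}$ in~\cite{LK}. The formula
there for the BC capacity region prints the interference at receiver $j$ as
$\sum_{k<j}\alpha_kS_k$, a misprint for $\sum_{k<j}\alpha_kS_j$.}
\begin{equation}
\label{eq:bc}
R_k\le\half\log\frac{1+p_kS_k}{1+p_{k-1}S_k},\quad k\in[1:N].
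\end{equation}
The relays forward what they have decoded with codewords drawn according to
some $G$. The second hop imposes, for all destinations together, the
constraints of the MAC with degraded message sets~\cite{Han,Pr},
\begin{equation}
\label{eq:mac}
R_1+\cdots+R_k\le b_k,\quad k\in[1:N].
\end{equation}
The rate $\Rpdf$ of the scheme is the largest $R_1+\cdots+R_N$ allowed
by~\eqref{eq:power}--\eqref{eq:mac}, over all powers and all $G$. In view
of~\eqref{eq:nested}, it suffices to attain the sum rate $R_G$ for each $G$.

\section{The Proposed Power and Rate Allocation}
\label{sec:proof}

\subsection{The Powers}

Take
\begin{equation}
\label{eq:choice}
p_k=\frac{k}{A_k}=\frac{k}{N+S_{k+1}+\cdots+S_N}.
\end{equation}
As $k$ runs from $0$ to $N$, the numerator rises from $0$ to $N$ and the
denominator falls to $N$, so~\eqref{eq:power} holds. Since
$A_{k-1}=A_k+S_k$, we have $A_k+kS_k=A_{k-1}+(k-1)S_k$, that is,
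\begin{equation}
\label{eq:identity}
A_k(1+p_kS_k)=A_{k-1}(1+p_{k-1}S_k).
\end{equation}
Hence the right side of~\eqref{eq:bc} is $(1/2)\log(A_{k-1}/A_k)$, and the
first hop asks only that
\begin{equation}
\label{eq:box}
R_k\le r_{k-1}-r_k,\quad k\in[1:N].
\end{equation}

\subsection{The Rates}

Fix $G$, and note that $0\le R_G\le r_0+b_0=r_0$. Cut the interval $[0,R_G]$
at the points $r_k$, and let
\begin{equation}
\label{eq:rates}
R_k=\text{length of }[0,R_G]\cap[r_k,r_{k-1}].
\end{equation}
Then~\eqref{eq:box} holds. The intervals $[r_k,r_{k-1}]$ tile $[0,r_0]$, so
the rates sum to $R_G$. The first $k$ of these intervals tile $[r_k,r_0]$,
so
\[
R_1+\cdots+R_k=\max\{R_G-r_k,0\}\le b_k
\]
by the definition of $R_G$, which is~\eqref{eq:mac}. Thus $\Rpdf\ge R_G$ for
every $G$, and~\eqref{eq:nested} yields the theorem of Li and Kim.

\begin{theorem}[{\cite[Th.~1]{LK}}]
\label{thm:main}
For all $N,L\ge1$ and all SNRs $S_j$ and $\St_{dj}$,
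\[
\Rcs-\Rpdf\le\half\log N.
\]
\end{theorem}

We add three comments, none of which the proof needs.
\begin{enumerate}
\item The choice~\eqref{eq:choice} is easy to find. For $S_k>0$, the
desired identity~\eqref{eq:identity} is equivalent to
$p_kA_k=p_{k-1}A_{k-1}+1$. Each relay thus adds one to $p_kA_k$, and the
power constraint $p_N=1$ accounts for the constant $A_N=N$.

\item The source powers do not depend on the second hop. For independent
relay inputs of power $P$, we have
$b_k=\min_d\Cg(\St_{d1}+\cdots+\St_{dk})$, and $R_G$ is the
linear-complexity lower bound of \cite[Prop.~2]{LK}. Powers and rates that
attain it are given by~\eqref{eq:choice} and~\eqref{eq:rates} in $O(LN)$
operations.

\item Omitting the second inequality in~\eqref{eq:simo} gives a bound that
is also useful at low SNR. For Gaussian inputs and for $k$ attaining $R_G$,
the minimum $\rho$ in~\eqref{eq:cutset} satisfies
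\[
2^{2\rho}\le(A_k-N+1)2^{2b_k}\le N2^{2R_G}-N+1.
\]
Since $R_G\le\Rpdf$, it follows that
\begin{equation}
\label{eq:snr}
\Rcs=\Cg(\sigma)\quad\Longrightarrow\quad\Rpdf\ge\Cg(\sigma/N).
\end{equation}
This can also be extracted from the intermediate bounds in~\cite{LK}.
\end{enumerate}

A network with a strong second hop, a regime also noted in~\cite{LK}, shows
that the simpler argument loses nothing in the worst case.

\begin{example}
Let $S_j=\sigma/N$ and $\St_{dj}=\sigma$ for all $j$ and $d$. Independent
Gaussian inputs of power $P$ give every cut a value of at least
$\Cg(\sigma)$, and the cut $\Jc=\emptyset$ never has a larger value. Hence
$\Rcs=\Cg(\sigma)$. Summing~\eqref{eq:bc} over $k$ gives
$\Rpdf\le\Cg(\sigma/N)$. Thus~\eqref{eq:snr} is tight for all $N$ and
$\sigma$, and the gap tends to $(1/2)\log N$ as $\sigma\to\infty$.
\end{example}

\section{Concluding Remarks}

With the powers~\eqref{eq:choice}, relay $k+1$ can decode the first $nr_k$
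bits of the message, where $r_k$ is within $(1/2)\log N$ of the rate that
relays $k+1,\ldots,N$ could decode by pooling their observations. The
remaining bits must be carried by relays $1,\ldots,k$, and the cut between
the two groups guarantees that there is room for them. This is why a sharp
analysis of the scheme needs only one chain of cuts and no combinatorial
optimization.

\appendix[Achievability of the Rate of the Scheme]

We verify that $C\ge\Rpdf$, so that Theorem~\ref{thm:main} gives
$\Rcs-(1/2)\log N\le C\le\Rcs$. The argument is classical superposition
coding~\cite{Be,Han,Pr} with threshold decoding~\cite{Sh}, and one
construction serves both hops.

\emph{A layered code.}
Let $V^N$ be jointly Gaussian, and let $Y$ be a linear function of $V^N$
plus independent nondegenerate Gaussian noise. Suppose that
\begin{equation}
\label{eq:layer}
T_k:=R_1+\cdots+R_k<I(V^k;Y|V_{k+1}^N)
\end{equation}
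whenever $R_k>0$. Let $m_k$ take $\lfloor2^{nR_k}\rfloor$ values. For
$k=N,\ldots,1$ and each $m_k^N$, draw a fresh codeword
$\mathbf v_k(m_k^N)$ of length $n$, symbol by symbol, from the law of $V_k$
given $V_{k+1}^N$, evaluated at the codewords $\mathbf v_j(m_j^N)$, $j>k$.
For a message $m=m_1^N$ with codewords $\mathbf v_1,\ldots,\mathbf v_N$, put
\[
\Lambda_k(m)=\frac{f(\mathbf y|\mathbf v_1,\ldots,\mathbf v_N)}
{f(\mathbf y|\mathbf v_{k+1},\ldots,\mathbf v_N)},
\]
where $\mathbf y$ is the received sequence and $f$ denotes the $n$-fold
product of the corresponding conditional density of $Y$. The decoder looks
for a unique $m$ such that $\Lambda_k(m)>2^{n(T_k+\epsilon)}$ for all $k$
with $R_k>0$.

For small $\epsilon>0$, the true message passes with probability tending to
one, by~\eqref{eq:layer} and the law of large numbers. Let $m$ be a false
message, and let $k$ be the largest index at which it is wrong, so that
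$R_k>0$. Given its codewords in layers $k+1,\ldots,N$, those in layers
$1,\ldots,k$ are independent of $\mathbf y$. Hence $\Ex\,\Lambda_k(m)=1$,
and by Markov's inequality $m$ passes with probability at most
$2^{-n(T_k+\epsilon)}$. There are at most $2^{nT_k}$ such messages for each
$k$, so some false message passes with probability at most
$N2^{-n\epsilon}$.

\emph{The two hops.}
Take powers, rates, and $G$ satisfying~\eqref{eq:power}--\eqref{eq:mac}, and
multiply the rates by $1-\delta$ with $0<\delta<1$. On the second hop, use
$V^N=\Xt^N\sim G$, with relay $k$ sending $\mathbf v_k(m_k^N)$. The code
does not depend on $d$, and~\eqref{eq:mac} gives~\eqref{eq:layer} for every
$Y=\Yt_d$.

On the first hop, use independent zero-mean $V_j$ of variances
$(p_j-p_{j-1})P$, with the source sending the sum of the codewords. Relay
$i$ runs the decoder on layers $i,\ldots,N$. Over the random code, the other
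layers are independent white Gaussian noise. For $k\ge i$,
\[
I(V_i^k;Y_i|V_{k+1}^N)
=\sum_{j=i}^k\half\log\frac{1+p_jS_i}{1+p_{j-1}S_i}.
\]
Since $S_i\ge S_j$ and $p_j\ge p_{j-1}$, the $j$th term is at least the
bound on $R_j$ in~\eqref{eq:bc}. This gives~\eqref{eq:layer} for layers
$i,\ldots,N$.

These strict inequalities survive if all inputs are scaled down slightly.
A transmitted sequence then has energy above $nP$ with vanishing
probability, and in that event it is replaced by zero. A union bound over
the $N+L$ decoders now yields deterministic codes that meet the power
constraints and have vanishing error probability. Finally, send $B$ messages
in $B+1$ blocks, the relays forwarding in each block what they decoded in
the preceding one. Letting $n\to\infty$, then $B\to\infty$, and then
$\delta\to0$ gives $C\ge\Rpdf$.

\end{document}
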